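\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}

\title{Global strong solutions for the Doi model of rigid rods\\ with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Doi model for suspensions of rod-like polymers couples the Navier--Stokes equations with a nonlinear Smoluchowski equation that has no spatial diffusion. In two dimensions, its global regularity has been known since 2008 for domains without boundary.

We prove global regularity in every smooth bounded planar domain with the no-slip condition, for data of any size and for walls at rest or in tangential motion. The result holds for a class of constitutive laws with bounded stress, which also contains laws of K-BKZ type. In three dimensions we obtain global solutions for unsteady Stokes flows, and a continuation criterion on the velocity alone for Navier--Stokes flows. The main tool is an end-point $L^\infty$ estimate for the Stokes semigroup acting on the divergence of a bounded tensor.
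\end{abstract}

\noindent\textbf{Key words.} Rod-like polymers, Doi model, Smoluchowski equation, no-slip condition, Stokes semigroup, global existence.

\noindent\textbf{AMS subject classifications.} 35A01, 35B45, 35Q35, 35Q84, 76A05, 76D07.

\section{Introduction}

Kinetic models of polymeric liquids couple the motion of a solvent with the distribution of the molecular configurations. The Doi model for rigid rods \cite{DE} is one of the few for which large smooth solutions are known to persist. The available theorems, however, are set in the plane or on the torus. A real suspension is held in a container, and is often driven by its walls.

When the solvent obeys the stationary Stokes equations, global regularity was proved by P.~Constantin \cite{Co} and by F.~Otto and A.~Tzavaras \cite{OT}. For the two-dimensional Navier--Stokes equations, a model with a time-averaged velocity was treated in \cite{CFTZ}. The full problem was then solved in $\R^2$ by P.~Constantin and N.~Masmoudi \cite{CM}, and on the torus by P.~Constantin and G.~Seregin \cite{CS}. Global weak solutions are constructed in \cite{LM,BT}, and strong solutions of a model with spatial diffusion in \cite{La}. Integral laws are in a similar state: with walls one has local or small solutions \cite{Ch1}, while large global solutions were obtained in the periodic setting \cite{Ch2}. To our knowledge, global regularity for large data with the no-slip condition has remained open for both families of models.

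We follow the strategy used by L.~Chupin for the periodic Doi--Edwards model \cite{Ch3}; see also \cite{ChM,CM,Ch2,Ch4}. The structure of the constitutive law bounds the stress $\sigma$ in $L^\infty$, whatever the flow. The velocity gradient is then at most logarithmic in $\nabla\sigma$. Finally, a time-integrated norm $y$ of $\nabla\sigma$ obeys a differential inequality whose solutions do not blow up.

The wall interferes with the second step. Let $S(t)$ be the Stokes semigroup and $\PP$ the Helmholtz projection. The logarithmic bound rests on the inequality
\begin{equation}\label{key}
\|\nabla S(t)\PP\dv F\|_{L^\infty}\le C\,t^{-1}\|F\|_{L^\infty}.
\end{equation}
Without boundary this is a kernel estimate, because $\PP$ commutes with derivatives. In a bounded domain the $L^q$ theory only gives $t^{-1-\varepsilon}$. There is little room for loss: an extra factor $|\ln t|$ would lead to $y'\le Cy\ln^2y$, which allows blow-up. In a half-space, $L^\infty$ bounds follow from explicit formulas \cite{So}. In bounded domains, K.~Abe and Y.~Giga \cite{AG} treated bounded solenoidal data. K.~Abe \cite{Ab} treated data in divergence form, with a positive power of $\|\nabla F\|_{L^\infty}$ on the right-hand side. We have not found the end-point estimate for a curved boundary in the literature, and it is our first result (see Theorem~\ref{th:stokes}).

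\begin{theorem}
Inequality \eqref{key} holds in every smooth bounded domain of $\R^2$ or $\R^3$.
\end{theorem}

The proof uses the fact that, in the dual problem, the vorticity far from the source is confined to a boundary layer. This gain of one dimension brings the estimate within reach of the theory of Muckenhoupt weights. Our main result follows (precise statements are Theorem~\ref{th:global} and Corollary~\ref{cor:doi}).

\begin{theorem}
In a smooth bounded planar domain with the no-slip condition, the Doi model has a unique strong solution for all time, without any smallness assumption.
\end{theorem}

Section~\ref{s:model} presents the models, and Section~\ref{s:frame} the assumptions and the results. Section~\ref{s:prel} contains the proof of \eqref{key} and the estimates on the stress. Local existence, uniqueness and global existence are proved in Sections~\ref{s:loc}, \ref{s:uni} and~\ref{s:glob}. We end with some open questions.

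\section{Governing equations}\label{s:model}

\subsection{Conservation laws}

The fluid fills a bounded connected open set $\Omega\subset\R^d$, $d\in\{2,3\}$, with smooth boundary. In units where the density and the solvent viscosity equal one, the velocity $u$, the pressure $p$ and the polymer stress $\sigma$ satisfy
\begin{equation}\label{NS}
\partial_tu+\chi\,u\cdot\nabla u-\Delta u+\nabla p=\dv\sigma+g,\qquad \dv u=0 .
\end{equation}
Here $g$ is a body force. The value $\chi=1$ gives the Navier--Stokes equations and $\chi=0$ the unsteady Stokes equations. We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv\sigma)_i=\sum_j\partial_j\sigma_{ij}$.

\subsection{Constitutive equations}

\paragraph{Rigid rods.} We use the general formulation of \cite{Co,CM}. Configurations $m$ range over a smooth compact Riemannian manifold $M$ without boundary. Their density $\psi(t,x,m)\ge0$ solves
\begin{equation}\label{smol}
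\partial_t\psi+u\cdot\nabla\psi+\dv_m\big(\psi\,V[\nabla u,\psi]\big)=\kappa\Delta_m\psi ,
\end{equation}
where $\kappa>0$ and
\[
V[A,f]=\sum_{i,j}A_{ij}\,c_{ij}(m)-\nabla_m\int_MK(m,m')f(m')\dd m' .
\]
The stress is
\begin{equation}\label{kramers}
\sigma=\int_M\gamma_1(m)\psi(m)\dd m+\int_M\int_M\gamma_2(m,m')\psi(m)\psi(m')\dd m\dd m' .
\end{equation}
The vector fields $c_{ij}$, the kernel $K$ and the matrix-valued functions $\gamma_1,\gamma_2$ are smooth, and otherwise arbitrary. The Doi model with Maier--Saupe potential corresponds to $M=\mathbb S^{d-1}$, $\sum A_{ij}c_{ij}=Am-(m\cdot Am)m$, and $K$ proportional to $(m\cdot m')^2$. As in \cite{CM,CS}, there is no viscous contribution to the polymer stress.

\paragraph{Integral laws.} A separable K-BKZ law reads
\begin{equation}\label{kbkz}
\sigma(t,x)=\int_0^\infty\beta(\theta)\,\mathscr S\big(G(t,\theta,x)\big)\dd\theta ,
\end{equation}
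where $G(t,\theta,x)$ is the deformation gradient between the times $t-\theta$ and $t$ of the particle located at $x$ at time $t$. We assume that $\beta\ge0$ is nonincreasing and integrable. As in \cite{Ch2,Ch3}, we also assume that $\mathscr S$ is $C^1$ on $\R^{d\times d}\setminus\{0\}$ with
\begin{equation}\label{Sbound}
|\mathscr S(G)|+|G|\,|\mathscr S'(G)|\le C .
\end{equation}
An example is $\mathscr S(G)=GG^T/(c+|G|^2)$ with $c>0$.

\subsection{Boundary and initial conditions}

The fluid adheres to the wall, which may slide along itself:
\begin{equation}\label{bc}
u=U\ \text{ on }\partial\Omega,\qquad u|_{t=0}=u_0 .
\end{equation}
Here $U$ is smooth on $[0,\infty)\times\overline\Omega$, divergence free, and tangent to $\partial\Omega$. A fixed wall corresponds to $U=0$. We also prescribe $\psi|_{t=0}=\psi_0$ for rods, and $G|_{t=0}=G_0$ for integral laws. No condition on $\psi$ or $G$ is needed at the wall, since no particle crosses it.

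\subsection{Remark: a common Lagrangian form}

Let $X(t,a)$ be the flow of $u$, with $X(0,a)=a$. In both models the stress carried by the particle $a$ is determined by the velocity gradients it has experienced:
\begin{equation}\label{law}
\sigma(t,X(t,a))=\Sigma_a[A_a](t),\qquad A_a(\tau)=\nabla u(\tau,X(\tau,a)).
\end{equation}
For rods, $\Sigma_a[A](t)$ is the expression \eqref{kramers} evaluated at $f(t)$, where
\begin{equation}\label{micro}
\partial_tf+\dv_m\big(f\,V[A(t),f]\big)=\kappa\Delta_mf,\qquad f(0)=\psi_0(a).
\end{equation}
For integral laws, let $\partial_t\Phi(t,\tau)=A(t)\Phi(t,\tau)$ with $\Phi(\tau,\tau)=I$. Then $\Sigma_a[A](t)$ is the expression \eqref{kbkz} with $G=\Phi(t,t-\theta)$ for $\theta\le t$ and $G=\Phi(t,0)G_0(\theta-t,a)$ for $\theta>t$. We write $\sigma[u]$ for the field defined by \eqref{law}.

\section{Mathematical framework, assumptions and main results}\label{s:frame}

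\subsection{Notations}

\begin{itemize}
\item[--] The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, and $Q_T=(0,T)\times\Omega$. Matrices carry the Frobenius norm.
\item[--] An exponent $q\in(d+2,\infty)$ is fixed throughout, and
\[
E_T=L^q(0,T;W^{2,q}(\Omega))\cap W^{1,q}(0,T;L^q(\Omega)).
\]
This space embeds in $C([0,T];C^1(\overline\Omega))$. On functions vanishing at $t=0$, the embedding constant stays bounded as $T\to0$.
\item[--] A \emph{velocity} on $[0,T]$ is a divergence-free field $u\in E_T$ equal to $U$ on $\partial\Omega$. Its flow consists of volume-preserving $C^1$ diffeomorphisms of $\overline\Omega$.
\item[--] $\PP$ is the Helmholtz projection and $S(t)$ is the Stokes semigroup with the homogeneous Dirichlet condition.
\item[--] For $l\in\mathbb Z$, the norm of $H^l(M)$ is $\|f\|_{(l)}=\|(1-\Delta_m)^{l/2}f\|_{L^2(M)}$, with inner product $(\cdot,\cdot)_{(l)}$.
\end{itemize}
The letter $C$ denotes constants that may change from line to line.

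\subsection{Assumptions}

We assume that $g\in L^q(Q_T)$ for every $T$. The initial velocity $u_0\in W^{2,q}(\Omega)$ is divergence free and equal to $U(0)$ on $\partial\Omega$.

A constitutive law is a family of maps $\Sigma_a$, $a\in\Omega$. Each sends a continuous trace-free matrix function $A$ to a continuous matrix function $\Sigma_a[A]$, whose value at time $t$ depends only on $A|_{[0,t]}$. We call the law \emph{admissible} if there are a separable Hilbert space $H$ and a (continuous) map $z_0\in W^{1,q}(\Omega;H)$ with the following property. For every $T$ there is $C_T$ such that, for all $t\le T$, all $a,b\in\Omega$ and all $A,B$,
\begin{gather}
|\Sigma_a[A](t)|\le C_T,\tag{H1}\label{H1}\\
\begin{aligned}
|\Sigma_a[A](t)-\Sigma_b[B](t)|^2\le{}& C_T\,e^{\Gamma(0,t)}\|z_0(a)-z_0(b)\|_H^2\\
&+C_T\int_0^te^{\Gamma(\tau,t)}|A-B|^2(\tau)\dd\tau ,
\end{aligned}\tag{H2}\label{H2}
\end{gather}
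where $\Gamma(\tau,t)=C_T\int_\tau^t(|A|+|B|)$.

Assumption \eqref{H1} is the natural bound on the stress. Assumption \eqref{H2} says that the states of two particles separate at a rate at most linear in the velocity gradient. Both are checked for our two models in Propositions~\ref{p:rods} and~\ref{p:kbkz}.

\subsection{Main results}

A \emph{strong solution} on $[0,T]$ is a velocity $u$ with $u(0)=u_0$ that satisfies \eqref{NS} with $\sigma=\sigma[u]$ and some $\nabla p\in L^q(Q_T)$. The next three theorems concern an arbitrary admissible law.

\begin{theorem}[local existence]\label{th:local}
There is a strong solution on some interval $[0,T]$, $T>0$. Every strong solution on a compact interval $[0,T_1]$ extends to a larger interval.
\end{theorem}

\begin{theorem}[uniqueness]\label{th:uniq}
Two strong solutions on $[0,T]$ with the same data coincide.
\end{theorem}

There is thus a maximal solution, defined on an interval $[0,T^\star)$.

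\begin{theorem}[global existence]\label{th:global}
If $d=2$, or if $d=3$ and $\chi=0$, then $T^\star=\infty$. If $d=3$, $\chi=1$ and $T^\star<\infty$, then $u\notin L^5(Q_{T^\star})$.
\end{theorem}

In the two corollaries below we assume that $d=2$, or that $d=3$ and $\chi=0$.

\begin{corollary}[rigid rods]\label{cor:doi}
Let $k\ge0$ be an integer and let $0\le\psi_0\in W^{1,q}(\Omega;H^k(M))$. For every $T>0$, the system \eqref{NS}, \eqref{smol}, \eqref{kramers}, \eqref{bc} with $\psi|_{t=0}=\psi_0$ has a unique solution $(u,\psi)$ such that $u\in E_T$, $\psi\ge0$ and
\[
\psi\in L^\infty\big(0,T;W^{1,q}(\Omega;H^k(M))\big),\qquad
\partial_t\psi\in L^\infty\big(0,T;L^q(\Omega;H^{k-2}(M))\big).
\]
\end{corollary}

\begin{corollary}[integral laws]\label{cor:kbkz}
Let $G_0\in W^{1,q}(\Omega;L^2(\R_+,\beta\dd\theta))$ satisfy $\det G_0=1$. Then \eqref{NS}, \eqref{kbkz}, \eqref{bc} has a unique strong solution on $[0,T]$ for every $T>0$.
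\end{corollary}

The linear estimate behind these results is the following. The operator $S(t)\PP\dv$ is defined on bounded tensors by duality, see \eqref{dual}.

\begin{theorem}[end-point Stokes estimate]\label{th:stokes}
There is $C=C(\Omega)$ such that, for all $t>0$ and all $F\in L^\infty(\Omega)^{d\times d}$,
\[
t^{1/2}\|S(t)\PP\dv F\|_\infty+t\,\|\nabla S(t)\PP\dv F\|_\infty\le C\|F\|_\infty .
\]
\end{theorem}

\section{Preliminaries}\label{s:prel}

\subsection{Known results on the Stokes operator}

\paragraph{Weighted resolvent estimate.} We use the following theorem of A.~Fr\"ohlich \cite{Fr}. Let $1<r<\infty$, let $\mu$ be a weight in the Muckenhoupt class $A_r(\R^d)$, and let $\lambda\ne0$ with $|\arg\lambda|\le3\pi/4$. The solution of
\begin{equation}\label{res}
\lambda v-\Delta v+\nabla p=\varphi,\quad \dv v=0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega
\end{equation}
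satisfies
\begin{equation}\label{Fr}
|\lambda|\,\|v\|_{L^r(\Omega,\mu\dd x)}+\|\nabla^2v\|_{L^r(\Omega,\mu\dd x)}\le C\|\varphi\|_{L^r(\Omega,\mu\dd x)} .
\end{equation}
The constant is $A_r$-consistent: it depends only on $\Omega$, on $r$ and on an upper bound for the $A_r$ constant of $\mu$.

\paragraph{Semigroup estimates.} The case $\mu=1$ gives the classical bound
\[
\|S(t)\PP\varphi\|_r+t\|S(t)\PP\varphi\|_{W^{2,r}}\le C\|\varphi\|_r\qquad(t>0).
\]
By interpolation, $\|\nabla S(t)\PP\varphi\|_r\le Ct^{-1/2}\|\varphi\|_r$. We can therefore define $\cR(t)=S(t)\PP\dv$ on $L^r(\Omega)$ by
\begin{equation}\label{dual}
\int_\Omega\cR(t)F\cdot\varphi=-\int_\Omega F:\nabla S(t)\PP\varphi .
\end{equation}
Since $S(t)\PP\varphi$ vanishes on $\partial\Omega$, this agrees with the usual meaning for every $F\in W^{1,r}(\Omega)$. From $\cR(t)=S(t/2)\cR(t/2)$ we get
\begin{equation}\label{Rr}
\|\cR(t)F\|_r+t\|\cR(t)F\|_{W^{2,r}}\le Ct^{-1/2}\|F\|_r\qquad(t>0).
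\end{equation}
For bounded $t$, and $1<r_1<r_2\le\infty$, the Gagliardo--Nirenberg inequalities and the semigroup property give
\begin{align}
\|\cR(t)F\|_{r_2}&\le Ct^{-\frac12-\frac d2(\frac1{r_1}-\frac1{r_2})}\|F\|_{r_1},\label{R12}\\
\|\nabla S(t)\PP\varphi\|_\infty&\le Ct^{-\frac12-\frac d{2q}}\|\varphi\|_q .\label{Sq}
\end{align}

\paragraph{Maximal regularity.} By \cite{GS,Fr}, we have
\begin{equation}\label{MR}
\Big\|\int_0^tS(t-\tau)\PP\varphi(\tau)\dd\tau\Big\|_{E_T}\le C\|\varphi\|_{L^q(Q_T)},
\end{equation}
with $C$ bounded for bounded $T$. In particular, the linear Stokes problem with force $g$ and conditions \eqref{bc} has a solution $u^L$ that belongs to $E_T$ for every $T$. A velocity $u$ is a strong solution if and only if
\begin{equation}\label{duhamel}
u(t)=u^L(t)+\int_0^tS(t-\tau)\PP\dv F[u](\tau)\dd\tau,\qquad F[u]=\sigma[u]-\chi\,u\otimes u .
\end{equation}
Here we have used that $\dv F[u]\in L^q(Q_T)$, which follows from Lemma~\ref{l:grad} below.

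\subsection{The end-point estimate: proof of Theorem~\ref{th:stokes}}

Fix $x_0\in\Omega$ and $t>0$, and set $\ell=\sqrt t$. Split $\Omega$ into the sets
\[
D_0=\Omega\cap B(x_0,2\ell),\qquad D_j=\{x\in\Omega:\ 2^j\ell\le|x-x_0|<2^{j+1}\ell\}\quad(j\ge1).
\]
In this subsection the constants depend only on $\Omega$.

\begin{lemma}\label{l:far}
If $\varphi\in L^2(\Omega)$ vanishes outside $B(x_0,\ell)$, then for all $j\ge0$
\[
\int_{D_j}|\nabla S(t)\PP\varphi|\le C\,2^{-j/4}\,\ell^{\frac d2-1}\|\varphi\|_2 .
\]
\end{lemma}

\begin{proof}
Consider the weight
\[
\mu(x)=\big(1+|x-x_0|/\ell\big)^{d-\frac12},
\]
and write $\|\cdot\|_\mu$ for the norm of $L^2(\Omega,\mu\dd x)$. The exponent lies in $(-d,d)$, so $\mu\in A_2$. Its $A_2$ constant does not depend on $x_0$ or $\ell$, by translation and dilation invariance. Note that $\|\varphi\|_\mu\le C\|\varphi\|_2$ and $|\nabla\mu|\le C\mu/(\ell+|x-x_0|)$.

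Let $v$ solve \eqref{res} with $|\arg\lambda|\le3\pi/4$ and $|\lambda|\ge\ell^{-2}$.

\emph{Step 1: weighted gradient bound.} An integration by parts gives
\[
\|\nabla v\|_\mu^2\le\|\Delta v\|_\mu\|v\|_\mu+C\ell^{-1}\|v\|_\mu\|\nabla v\|_\mu .
\]
Together with \eqref{Fr} and $\ell^{-1}\le|\lambda|^{1/2}$, this yields
\begin{equation}\label{w1}
|\lambda|\,\|v\|_\mu+|\lambda|^{1/2}\|\nabla v\|_\mu\le C\|\varphi\|_2 .
\end{equation}

\emph{Step 2: the vorticity stays near the wall and the source.} Set
\[
O=\Omega\setminus\overline{B(x_0,\ell)},\qquad \delta(x)=\operatorname{dist}(x,\R^d\setminus O),\qquad \zeta=\delta\,\mu^{1/2}.
\]
The function $\zeta$ is Lipschitz and vanishes outside $O$. Since $\delta(x)\le|x-x_0|$, we have $|\nabla\zeta|^2\le C\mu$.

The vorticity $\omega=\nabla v-(\nabla v)^T$ belongs to $H^1(\Omega)$ and solves $\lambda\omega-\Delta\omega=0$ in $O$. The pressure does not appear in this equation. Testing it with $\zeta^2\overline\omega\in H^1_0(O)$, we find
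\[
\Big|\lambda\|\zeta\omega\|_2^2+\|\zeta\nabla\omega\|_2^2\Big|\le2\|\zeta\nabla\omega\|_2\,\big\||\nabla\zeta|\,\omega\big\|_2 .
\]
In our sector, $|\lambda a+b|\ge c(|\lambda|a+b)$ for all $a,b\ge0$. Young's inequality and \eqref{w1} then give
\[
\|\zeta\omega\|_2\le C|\lambda|^{-1/2}\|\nabla v\|_\mu\le C|\lambda|^{-1}\|\varphi\|_2 .
\]
Every vector field $\phi\in H^1_0(\Omega)$ satisfies
\[
\|\nabla\phi\|_2^2=\tfrac12\|\nabla\phi-(\nabla\phi)^T\|_2^2+\|\dv\phi\|_2^2 .
\]
We take $\phi=\zeta v$ and use $\dv v=0$ to obtain
\begin{equation}\label{w2}
\|\delta\nabla v\|_\mu=\|\zeta\nabla v\|_2\le C\big(\|\zeta\omega\|_2+\|v\|_\mu\big)\le C|\lambda|^{-1}\|\varphi\|_2 .
\end{equation}

\emph{Step 3: return to the semigroup.} We have $S(t)\PP\varphi=\frac1{2\pi i}\int e^{\lambda t}v\dd\lambda$. The contour consists of the arc $\{|\lambda|=1/t,\ |\arg\lambda|\le3\pi/4\}$ and of the rays $\{|\lambda|\ge1/t,\ \arg\lambda=\pm3\pi/4\}$. On this contour, the integral of $|e^{\lambda t}|(\ell|\lambda|^{-1/2}+|\lambda|^{-1})$ is a finite constant independent of $t$. Hence \eqref{w1} and \eqref{w2} imply
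\begin{equation}\label{w3}
\|(\ell+\delta)\nabla S(t)\PP\varphi\|_\mu\le C\|\varphi\|_2 .
\end{equation}

\emph{Step 4: the volume of the boundary layer.} We claim that
\begin{equation}\label{vol}
\int_{D_j}\frac{\dd x}{(\ell+\delta)^2\mu}\le C\,2^{-j/2}\ell^{d-2}.
\end{equation}
This is clear for $j=0$. For $j\ge1$, put $R=2^j\ell$ and $d_\Omega=\operatorname{dist}(\cdot,\partial\Omega)$. On $D_j$ we have $\delta\ge\min(d_\Omega,R/2)$. The smoothness of $\partial\Omega$ gives $|D_j\cap\{d_\Omega<\rho\}|\le C\rho R^{d-1}$ for all $\rho>0$. Therefore
\[
\int_{D_j}\frac{\dd x}{(\ell+\delta)^2}\le CR^{d-2}+C\int_0^\infty\frac{\rho R^{d-1}}{(\ell+\rho)^3}\dd\rho\le C\frac{R^{d-1}}{\ell}=C\,2^{j(d-1)}\ell^{d-2}.
\]
Since $\mu\ge2^{j(d-1/2)}$ on $D_j$, this proves \eqref{vol}. The lemma follows from \eqref{w3}, \eqref{vol} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stokes}]
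We may assume $\|F\|_\infty\le1$. Fix $r=40d$, and let $\ell_0>0$ be a radius for which $\Omega$ satisfies the uniform interior ball condition. For $t\ge\ell_0^2$ the result follows from \eqref{Rr} and the embedding $W^{2,r}\subset C^1$.

Let $t<\ell_0^2$ and set $v_j=\cR(t)(F\mathbf 1_{D_j})$, so that $\cR(t)F=\sum_jv_j$. By \eqref{dual} and Lemma~\ref{l:far},
\[
\|v_j\|_{L^2(\Omega\cap B(x_0,\ell))}\le C\,2^{-j/4}\ell^{\frac d2-1}.
\]
By \eqref{Rr},
\[
\|v_j\|_r+\ell^2\|\nabla^2v_j\|_r\le C\ell^{-1}(2^j\ell)^{d/r}.
\]
There is a ball $B(x_1,\ell/2)\subset\Omega$ that contains $x_0$, and it is included in $B(x_0,\ell)$. On $B=B(0,1/2)$ define $\phi_j(y)=\ell\,v_j(x_1+\ell y)$. Since $W^{2,r}(B)\subset C^{1,1/2}(\overline B)$, the two bounds above become
\[
\|\phi_j\|_{L^2(B)}\le C2^{-j/4},\qquad \|\phi_j\|_{C^{1,1/2}(\overline B)}\le C2^{j/40}.
\]
The interpolation inequality $\|\phi\|_{C^1}\le C\|\phi\|_{L^2}^{\vartheta}\|\phi\|_{C^{1,1/2}}^{1-\vartheta}$ holds on $B$ for $0<\vartheta\le1/(d+3)$. With $\vartheta=1/6$ it gives
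\[
\ell\,|v_j(x_0)|+\ell^2|\nabla v_j(x_0)|\le C\,2^{-j/24+j/48}=C\,2^{-j/48}.
\]
We sum over $j$. As $x_0$ is arbitrary, the theorem is proved.
\end{proof}

\subsection{Some bounds for the stress}

Here the law is admissible and $u$ is any velocity on $[0,T]$. By \eqref{H1} and \eqref{H2}, the field $\sigma[u]$ is continuous and bounded by $C_T$.

\begin{lemma}\label{l:grad}
There is $C_1\ge1$, independent of $u$ and bounded for bounded $T$, such that $\|\nabla\sigma[u](t)\|_q^q\le N(t)$ on $[0,T]$, where
\[
N(t)=C_1e^{\Lambda(0,t)}+C_1\int_0^te^{\Lambda(\tau,t)}\|\nabla^2u(\tau)\|_q^q\dd\tau,
\qquad \Lambda(\tau,t)=C_1\int_\tau^t\|\nabla u\|_\infty .
\]
\end{lemma}

\begin{proof}
Fix $t$. For $\tau\le t$, let $Y_\tau(x)$ be the position at time $\tau$ of the particle located at $x$ at time $t$. The map $Y_\tau$ preserves volume, and $|\nabla Y_\tau|\le C\exp\int_\tau^t\|\nabla u\|_\infty$. Thus, for every $\phi\in W^{1,q}(\Omega)$ with values in a Hilbert space,
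\begin{equation}\label{comp}
\|\nabla(\phi\circ Y_\tau)\|_q\le C\exp\Big(\int_\tau^t\|\nabla u\|_\infty\Big)\|\nabla\phi\|_q .
\end{equation}
Let $\Omega'\Subset\Omega$, let $h\in\R^d$ be small, and write $\mathsf D_h\phi(x)=\phi(x+h)-\phi(x)$. We apply \eqref{H2} to the particles $Y_0(x+h)$ and $Y_0(x)$, raise the result to the power $q/2$, and use H\"older's inequality in time. On $\Omega'$ this gives
\begin{align*}
|\mathsf D_h\sigma(t)|^q\le{}& Ce^{C\int_0^t\|\nabla u\|_\infty}\|\mathsf D_h(z_0\circ Y_0)\|_H^q\\
&+C\int_0^te^{C\int_\tau^t\|\nabla u\|_\infty}\big|\mathsf D_h(\nabla u(\tau)\circ Y_\tau)\big|^q\dd\tau .
\end{align*}
We integrate over $\Omega'$ and use $\|\mathsf D_h\phi\|_{L^q(\Omega')}\le|h|\,\|\nabla\phi\|_q$ together with \eqref{comp}. The characterization of $W^{1,q}$ by difference quotients concludes the proof.
\end{proof}

\begin{lemma}\label{l:stab}
For two velocities $u,\tilde u$ on $[0,T]$ and $t\le T$,
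\[
\|F[u](t)-F[\tilde u](t)\|_2^2\le C\|(u-\tilde u)(t)\|_2^2+C\int_0^t\|\nabla(u-\tilde u)\|_2^2 .
\]
The constant depends only on the law and on upper bounds for $T$ and for the norms of $u,\tilde u$ in $E_T$ and in $C([0,T];C^1(\overline\Omega))$.
\end{lemma}

\begin{proof}
The quadratic part of $F$ gives the first term. For the stress, let $Y_\tau,\widetilde Y_\tau$ be the backward flows from time $t$, and put $w=u-\tilde u$ and $q^*=2q/(q-2)$. Gronwall's lemma gives $|Y_\tau-\widetilde Y_\tau|\le C\int_0^t|w(\tau')\circ\widetilde Y_{\tau'}|\dd\tau'$. Since $w$ vanishes on $\partial\Omega$ and $q^*\le4$, the Sobolev inequality yields
\[
\|Y_\tau-\widetilde Y_\tau\|_{q^*}\le C\int_0^t\|\nabla w\|_2 .
\]
We now argue as in \cite{CD}. For $\phi\in W^{1,q}(\Omega)$ with values in a Hilbert space, we have $|\phi(x)-\phi(y)|\le(\eta(x)+\eta(y))|x-y|$ for $x,y$ outside a null set, with $\|\eta\|_q\le C\|\phi\|_{W^{1,q}}$ \cite{Ha}. One takes for $\eta$ a multiple of the maximal function of the gradient of an extension of $\phi$. As both flows preserve volume, H\"older's inequality gives
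\[
\|\phi\circ Y_\tau-\phi\circ\widetilde Y_\tau\|_2\le C\|\phi\|_{W^{1,q}}\int_0^t\|\nabla w\|_2 .
\]
We use this with $\phi=z_0$, and with $\phi=\nabla u(\tau)$ in the decomposition
\[
\nabla u\circ Y_\tau-\nabla\tilde u\circ\widetilde Y_\tau=(\nabla u\circ Y_\tau-\nabla u\circ\widetilde Y_\tau)+\nabla w\circ\widetilde Y_\tau .
\]
Integrating \eqref{H2} over $\Omega$, we obtain
\[
\|(\sigma[u]-\sigma[\tilde u])(t)\|_2^2\le C\Big(1+\int_0^t\|u\|_{W^{2,q}}^2\Big)\int_0^t\|\nabla w\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Admissibility of the rod model}

Measuring differences in a negative Sobolev norm on $M$ is an idea taken from \cite{Co,CFTZ}. Fix an integer $s\ge2$ with $s>\frac12\dim M$.

\begin{proposition}\label{p:rods}
For $\psi_0$ as in Corollary~\ref{cor:doi}, the law \eqref{kramers}, \eqref{micro} is admissible, with $H=H^{-s}(M)$ and $z_0=\psi_0$.
\end{proposition}

\begin{proof}
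Since $q>d$, the masses $\int_M\psi_0(a)\dd m$ are bounded by some $\bar\rho$. For every $l\in\mathbb Z$ there is an integer $j$ such that, for smooth vector fields $V$ on $M$,
\begin{equation}\label{comm}
\begin{aligned}
|(\dv_m(fV),f)_{(l)}|&\le C\|V\|_{C^j}\|f\|_{(l)}^2,\\
\|\dv_m(fV)\|_{(l-1)}&\le C\|V\|_{C^j}\|f\|_{(l)} .
\end{aligned}
\end{equation}
The first bound is the usual commutator estimate. Indeed, the symmetric part of $f\mapsto\dv_m(fV)$ in $L^2$ is the multiplication by $\frac12\dv_mV$, and its commutator with $(1-\Delta_m)^{l/2}$ has order $l$.

If $f,\tilde f\ge0$ have mass at most $\bar\rho$, then $\|f\|_{(-s)}\le C\bar\rho$. The smoothness of $K$ and $c_{ij}$ then gives, for every $j$,
\begin{equation}\label{drift}
\begin{aligned}
\|V[A,f]\|_{C^j}&\le C(1+|A|),\\
\|V[A,f]-V[B,\tilde f]\|_{C^j}&\le C\big(|A-B|+\|f-\tilde f\|_{(-s)}\big).
\end{aligned}
\end{equation}

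Let $f,\tilde f$ be nonnegative solutions of \eqref{micro} for $(a,A)$ and $(b,B)$, with drifts $V,\widetilde V$, and let $l\in\{-s,k\}$. By \eqref{comm} and \eqref{drift},
\begin{equation}\label{ma}
\frac{\mathrm d}{\mathrm dt}\|f\|_{(l)}^2\le C(1+|A|)\|f\|_{(l)}^2 .
\end{equation}
The difference $\xi=f-\tilde f$ solves
\[
\partial_t\xi+\dv_m(\xi V)-\kappa\Delta_m\xi=-\dv_m\big(\tilde f(V-\widetilde V)\big).
\]
We take the $H^l$ product with $\xi$. The diffusion contributes $\kappa(\|\xi\|_{(l+1)}^2-\|\xi\|_{(l)}^2)$, and the right-hand side is at most $C\|V-\widetilde V\|_{C^j}\|\tilde f\|_{(l)}\|\xi\|_{(l+1)}$. Young's inequality gives
\begin{equation}\label{mb}
\frac{\mathrm d}{\mathrm dt}\|\xi\|_{(l)}^2\le C\big(1+|A|+\|\tilde f\|_{(l)}^2\big)\|\xi\|_{(l)}^2+C\|\tilde f\|_{(l)}^2|A-B|^2 .
\end{equation}

The same computation shows that \eqref{micro} is well posed. With the drift frozen at $V[A,\bar f]$, the equation is linear and parabolic, and it preserves sign and mass. On nonnegative curves of the given mass, the map $\bar f\mapsto f$ is a contraction for the norm of $C([0,t];H^{-s})$ as soon as $t$ is small in terms of $\bar\rho$ and $\max|A|$. Iterating, we get a unique nonnegative solution on $[0,T]$. It has constant mass and belongs to $C([0,T];H^k)\cap L^2(0,T;H^{k+1})$.

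Conservation of mass and \eqref{kramers} give $|\Sigma_a[A]|\le C(\bar\rho+\bar\rho^2)$, which is \eqref{H1}. They also give $|\Sigma_a[A]-\Sigma_b[B]|\le C\|\xi\|_{(-s)}$. For $l=-s$, the factor $\|\tilde f\|_{(l)}$ in \eqref{mb} is at most $C\bar\rho$, so Gronwall's lemma yields \eqref{H2}.
\end{proof}

\subsection{Admissibility of the integral laws}

The relative distance used below is a finite-difference form of the quotient $\nabla G/|G|$ of \cite{Ch2,Ch3}.

\begin{proposition}\label{p:kbkz}
For $G_0$ as in Corollary~\ref{cor:kbkz}, the law \eqref{kbkz} is admissible, with $H=L^2(\R_+,\beta\dd\theta)$ and $z_0=G_0$.
\end{proposition}

\begin{proof}
As $A$ is trace free, $\det G=1$ and hence $|G|\ge1$. So \eqref{H1} follows from \eqref{Sbound}. Continuity in time follows from dominated convergence and the continuity of translations of $\beta$ in $L^1$.

Set $\varrho=|G-\widetilde G|/(|G|+|\widetilde G|)$. We have $|\mathscr S(G)-\mathscr S(\widetilde G)|\le C\varrho$. For $\varrho\ge1/4$ this holds because $\mathscr S$ is bounded. For $\varrho<1/4$, every point of the segment $[G,\widetilde G]$ has norm at least $(|G|+|\widetilde G|)/4$, and we use the bound on $\mathscr S'$.

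For a fixed past time $t-\theta$, the matrices associated with $(a,A)$ and $(b,B)$ satisfy $G'=AG$ and $\widetilde G'=B\widetilde G$. Hence
\[
\varrho'\le2(|A|+|B|)\varrho+|A-B| .
\]
If $\theta\le t$, then $\varrho$ starts from $0$ at time $t-\theta$. If $\theta>t$, it starts at time $0$ from a value at most $|G_0(\theta-t,a)-G_0(\theta-t,b)|$. We apply Gronwall's lemma, multiply by $\beta(\theta)$ and integrate, using $\beta(\theta)\le\beta(\theta-t)$ for $\theta>t$. The Cauchy--Schwarz inequality then gives \eqref{H2}.
\end{proof}

\section{Proof of the local existence result}\label{s:loc}

We prove both statements of Theorem~\ref{th:local} at once. Either $T_1=0$, or $T_1>0$ and a strong solution $u$ is given on $[0,T_1]$. Define
\[
u^\flat(t)=u^L(t)+\int_0^{\min(t,T_1)}S(t-\tau)\PP\dv F[u](\tau)\dd\tau .
\]
By \eqref{MR}, this is a velocity on $[0,T_1+1]$, and it equals $u$ on $[0,T_1]$.

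For $0<\varepsilon\le1$, let $\mathscr B$ be the set of divergence-free fields $w\in E_{T_1+\varepsilon}$ that vanish on $\partial\Omega$ and for $t\le T_1$, and satisfy $\|w\|_{E_{T_1+\varepsilon}}\le1$. By weak compactness, $\mathscr B$ is complete for the norm given by
\[
\|w\|_*^2=\sup_t\|w(t)\|_2^2+\int_0^{T_1+\varepsilon}\|\nabla w\|_2^2 .
\]
For $w\in\mathscr B$, set $\Psi(w)(t)=0$ when $t\le T_1$, and
\[
\Psi(w)(t)=\int_{T_1}^tS(t-\tau)\PP\dv F[u^\flat+w](\tau)\dd\tau\qquad(t\ge T_1).
\]

\emph{Invariance.} The velocities $u^\flat+w$ are bounded in $E_{T_1+\varepsilon}$ and in $C([0,T_1+\varepsilon];C^1(\overline\Omega))$, uniformly in $\varepsilon$ and $w$. By Lemma~\ref{l:grad}, $\sup_t\|\dv F[u^\flat+w]\|_q\le C$. Then \eqref{MR} gives $\|\Psi(w)\|_{E_{T_1+\varepsilon}}\le C\varepsilon^{1/q}$.

\emph{Contraction.} The energy inequality for the Stokes system and Lemma~\ref{l:stab} give
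\[
\|\Psi(w)-\Psi(\tilde w)\|_*^2\le2\int_{T_1}^{T_1+\varepsilon}\|F[u^\flat+w]-F[u^\flat+\tilde w]\|_2^2\le C\varepsilon\|w-\tilde w\|_*^2 .
\]

For small $\varepsilon$, the map $\Psi$ therefore has a fixed point $w\in\mathscr B$. The stress depends only on the past, so $F[u^\flat+w]=F[u]$ on $[0,T_1]$. Hence $u^\flat+w$ satisfies \eqref{duhamel} on $[0,T_1+\varepsilon]$. \qed

\section{Proof of the uniqueness result}\label{s:uni}

Let $u,\tilde u$ be two strong solutions and put $w=u-\tilde u$. Testing the difference of the equations with $w$, we get
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_2^2+\|\nabla w\|_2^2\le\|F[u]-F[\tilde u]\|_2^2 .
\]
By Lemma~\ref{l:stab}, the function $\mathcal E(t)=\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2$ satisfies $\mathcal E'\le C\mathcal E$. Since $\mathcal E(0)=0$, we have $w=0$. This proves Theorem~\ref{th:uniq}. \qed

\section{Global existence}\label{s:proofglob}\label{s:glob}

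We prove Theorem~\ref{th:global} by contradiction. Assume that $T^\star<\infty$. If $d=3$ and $\chi=1$, assume also that $u\in L^5(Q_{T^\star})$. In this section the constants may depend on $T^\star$ and on the solution, but not on $t<T^\star$. We write $\sigma=\sigma[u]$, $F=F[u]$ and $w=u-u^L$.

\subsection{Bounds for the stress and for the velocity}

\begin{proposition}\label{p:bounded}
The fields $\sigma$, $u$ and $F$ are bounded on $Q_{T^\star}$.
\end{proposition}

\begin{proof}
The stress is bounded by \eqref{H1}. By Theorem~\ref{th:stokes}, so is its contribution $\int_0^t\cR(t-\tau)\sigma(\tau)\dd\tau$ to \eqref{duhamel}. This settles the case $\chi=0$.

Let $\chi=1$. We first check that $u\in L^{d+2}(Q_{T^\star})$. For $d=3$ this is our assumption. For $d=2$, we test the equation for $w$ with $w$. Since $u$ is tangent to the wall, $\int(u\cdot\nabla w)\cdot w=0$, and
\begin{align*}
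\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_2^2+\|\nabla w\|_2^2&=-\int_\Omega\sigma:\nabla w-\int_\Omega(u\cdot\nabla u^L)\cdot w\\
&\le\frac12\|\nabla w\|_2^2+C(1+\|w\|_2^2).
\end{align*}
Gronwall's lemma and Ladyzhenskaya's inequality give $u\in L^4(Q_{T^\star})$.

Next, let $r_2=3(d+2)$ and $1/r_1=1/r_2+1/(d+2)$. The power of $t$ in \eqref{R12} is then $-1+1/(d+2)$. By \eqref{duhamel} and the Hardy--Littlewood--Sobolev inequality in time,
\[
\|u\|_{L^{r_2}(Q_t)}\le C+C_2\big\||u|^2\big\|_{L^{r_1}(Q_t)} .
\]
Choose $t_1<T^\star$ so that the norm of $u$ in $L^{d+2}((t_1,T^\star)\times\Omega)$ is at most $1/(2C_2)$. Since $u$ is bounded on $Q_{t_1}$, H\"older's inequality bounds the last term by $C+\frac12\|u\|_{L^{r_2}(Q_t)}$. Thus $u\in L^{r_2}(Q_{T^\star})$.

Finally, we apply \eqref{R12} from $L^{r_2/2}$ to $L^\infty$:
\[
\|u(t)\|_\infty\le C+C\int_0^t(t-\tau)^{-\frac12-\frac d{r_2}}\|u(\tau)\|_{r_2}^2\dd\tau .
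\]
The right-hand side is bounded by H\"older's inequality, because $\frac12+\frac{d+2}{r_2}<1$.
\end{proof}

\subsection{Control of the velocity gradient}

Let $N$ be the function of Lemma~\ref{l:grad}, with the constant $C_1$ corresponding to $T^\star$, and set
\[
y(t)=\int_0^tN(\tau)\dd\tau .
\]

\begin{proposition}\label{p:log}
For all $t<T^\star$,
\begin{align}
\|u\|_{E_t}^q+\|\dv F\|_{L^q(Q_t)}^q&\le C(1+y(t)),\label{g1}\\
\sup_{\tau\le t}\|\nabla u(\tau)\|_\infty&\le C\ln(e+y(t)).\label{g2}
\end{align}
\end{proposition}

\begin{proof}
Since $u$ is bounded, interpolation gives, for every $\varepsilon>0$,
\[
\|\dv F\|_{L^q(Q_t)}\le Cy(t)^{1/q}+C\|\nabla u\|_{L^q(Q_t)}\le Cy(t)^{1/q}+\varepsilon\|u\|_{E_t}+C_\varepsilon .
\]
Inequality \eqref{g1} follows from \eqref{duhamel} and \eqref{MR} when $\varepsilon$ is small.

For \eqref{g2}, let $0<\eta\le1$ and split the integral in \eqref{duhamel}, as in the periodic case \cite{Ch2}. Where $t-\tau\ge\eta$, we use Theorem~\ref{th:stokes} and the bound on $F$. Where $t-\tau<\eta$, we use \eqref{Sq}, H\"older's inequality and \eqref{g1}. With $\alpha=\frac12-\frac{d+2}{2q}>0$, we obtain
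\[
\|\nabla u(t)\|_\infty\le C+C\ln\frac1\eta+C\eta^\alpha(1+y(t))^{1/q}.
\]
We choose $\eta=(e+y(t))^{-1/(q\alpha)}$. Since $y$ is nondecreasing, \eqref{g2} follows.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:global}}

By its definition, $N$ satisfies
\[
N'=C_1\|\nabla u\|_\infty N+C_1\|\nabla^2u\|_q^q,\qquad N(0)=C_1 .
\]
We integrate over $(0,t)$ and apply Proposition~\ref{p:log}:
\[
y'(t)=N(t)\le C_1+Cy(t)\ln(e+y(t))+C(1+y(t)).
\]
Thus the derivative of $\ln\ln(e+y)$ is bounded, and $y$ is bounded on $[0,T^\star)$. By \eqref{g1}, $u\in E_{T^\star}$, so $u$ is a strong solution on the closed interval $[0,T^\star]$. Theorem~\ref{th:local} extends it beyond $T^\star$, which contradicts maximality. \qed

\subsection{Proof of the corollaries}

Corollary~\ref{cor:kbkz} follows from Proposition~\ref{p:kbkz} and Theorems~\ref{th:local}--\ref{th:global}.

For Corollary~\ref{cor:doi}, Proposition~\ref{p:rods} and the same theorems provide a unique strong solution $u$ on $[0,T]$. Define $\psi(t,X(t,a))$ as the solution of \eqref{micro} with $A=A_a$. Since $\nabla u$ is bounded, \eqref{ma} bounds $\|\psi(t,x)\|_{(k)}$ uniformly on $Q_T$. Then \eqref{mb} with $l=k$ gives an inequality of the form \eqref{H2} for $\psi$ in $H^k(M)$. The proof of Lemma~\ref{l:grad} applies to it, and shows that $\psi\in L^\infty(0,T;W^{1,q}(\Omega;H^k))$. Changing variables by the volume-preserving flow, we see that $\psi$ solves \eqref{smol} in the sense of distributions. The equation then gives the regularity of $\partial_t\psi$.

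Conversely, let $(u,\psi)$ be any solution in the stated class. By the chain rule, for almost every $a$ the function $t\mapsto\psi(t,X(t,a))$ is a nonnegative solution of \eqref{micro} in $L^\infty(0,T;L^2(M))$. Its time derivative lies in $H^{-2}\subset H^{-s}$, so \eqref{mb} with $l=-s$ is justified and identifies it with the solution constructed in Proposition~\ref{p:rods}. The stress \eqref{kramers} therefore equals $\sigma[u]$, and Theorem~\ref{th:uniq} gives uniqueness. \qed

\section{Conclusion and open problems}

A smooth no-slip wall does not create singularities in planar flows of rigid rods, nor in those of any fluid satisfying \eqref{H1} and \eqref{H2}. The reason is that a bounded stress controls the velocity gradient up to a single logarithm, just as it does without boundary. We mention three questions that our arguments leave open.

\begin{itemize}
\item[--] \emph{Corners.} The proof needs $W^{2,r}$ regularity for the Stokes system with large $r$. This fails in contraction geometries, where the velocity gradient is unbounded at a reentrant corner.
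\item[--] \emph{Inflow boundaries.} The wall velocity is tangential here. With inflow, the state of the entering polymer must be prescribed, and Lemma~\ref{l:grad} has to be revisited near the points where the flow grazes the boundary.
\item[--] \emph{The full Doi--Edwards law.} Its drift along the chain involves the product of the velocity gradient and the orientation tensor, and we do not know whether it satisfies \eqref{H2}. The question raised in \cite{Ch3} for that model in a bounded domain is therefore not settled here, although Theorem~\ref{th:stokes} supplies the estimate needed for the momentum equation.
\end{itemize}

\end{document}
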